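\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fav}{\mathrm{Fav}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spa}{\operatorname{span}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title{Sharp stability for sets with nearly maximal Favard length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Favard length of a set $E \subset B(1) \subset \R^{2}$ is within $\delta$ of that of a segment of the same length. Chang, D\k{a}browski, Orponen and Villa showed that, outside a set of length $\epsilon = C\delta^{1/70}$, the set $E$ lies on an $\epsilon$-Lipschitz graph. We prove this with $\epsilon = C\delta^{1/5}$, which is optimal. We also solve the problem for $n$-dimensional sets in $\R^{d}$: the optimal exponent is $1/5$ for $n = 1$, and $1/6$ for every $n \geq 2$. In the plane we further find the optimal exponent for each fixed Lipschitz constant $M$. It is a step function of $M$.
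\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $0 < n < d$. The Favard length of an $\Hn$ measurable set $E \subset \R^{d}$ with $\Hn(E) < \infty$ is
\[ \Fav(E) = \int_{G(d,n)} \Hn(\pi_{V}(E)) \, d\gamma(V). \]
Here $\gamma$ is the invariant probability measure on the Grassmannian, and $\pi_{V}$ is the orthogonal projection to $V$. (In the plane, this is the customary quantity divided by $\pi$.) By the projection theorem of Besicovitch \cite{Be} and Federer \cite{Fe47}, $\Fav(E)$ vanishes exactly when $E$ is purely $n$-unrectifiable. At the other extreme, Crofton's formula shows that $\Fav(E) \leq \Fav(L)$, where $L$ is a flat $n$-dimensional disc with $\Hn(L) = \Hn(E)$. We call
\[ \Def(E) := \Fav(L) - \Fav(E) \]
the \emph{defect} of $E$.

Chang, D\k{a}browski, Orponen and Villa \cite[Theorem 1.1]{CDOV} proved that planar sets with small defect are essentially flat graphs: if $E \subset B(1) \subset \R^{2}$ and $\Def(E) \leq \epsilon^{70}/C$, then some $\epsilon$-Lipschitz graph contains all of $E$ but a set of length $\epsilon$. We know of no later improvement of the exponent $70$, and of no version in higher dimensions. Our main result gives the optimal exponent for all $n$ and $d$.

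\begin{thm}\label{main}
Let $p = 5$ if $n = 1$, and $p = 6$ if $n \geq 2$. There is a constant $C = C(d) > 1$ with the following property. If $\epsilon \in (0,1]$, and $E \subset B(1) \subset \R^{d}$ is $\Hn$ measurable with $\Hn(E) < \infty$ and
\[ \Fav(E) \geq \Fav(L) - \epsilon^{p}/C, \]
then $\Hn(E \setminus \Gamma) \leq \epsilon$ for some $n$-dimensional $\epsilon$-Lipschitz graph $\Gamma$. The exponent is optimal: for every small $\epsilon > 0$, the conclusion fails for some set with $\Def(E) \leq C\epsilon^{p}$.
\end{thm}

The exponent $5$ comes from two segments of length $\sim \epsilon$ at distance $\sim 1$, which make an angle $\sim \epsilon$, and one of which points at the other. Theorem \ref{main} is a special case of the next result. It is sharp separately in the Lipschitz constant, the uncovered measure, and the total measure.

\begin{thm}\label{main2}
Let $\kappa = \tfrac{1}{2}$ if $n = 1$, and $\kappa = 1$ if $n \geq 2$. The following hold with constants $c,C > 0$ depending only on $d$.
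\begin{itemize}
\item[(a)] Let $E \subset B(1)$ be $\Hn$ measurable with $m := \Hn(E) \in (0,\infty)$ and $\Def(E) \leq \delta$, where $\delta \in (0,1]$. Then there is a plane $V \in G(d,n)$ such that, for each $\alpha \in (0,1]$, some $\alpha$-Lipschitz graph $\Gamma$ over $V$ satisfies
\begin{equation}\label{e:main} \Hn(E \setminus \Gamma) \leq \frac{C\sqrt{\delta}}{\alpha m^{\kappa}}. \end{equation}
\item[(b)] For all $\alpha \in (0,1)$ and $0 < 2\epsilon \leq m \leq c$ there is a compact set $E \subset B(1)$ with $\Hn(E) = m$ and $\Def(E) \leq C(\alpha \epsilon m^{\kappa})^{2}$, such that $\Hn(E \setminus \Gamma) \geq \epsilon$ for every $\alpha$-Lipschitz graph $\Gamma$.
\end{itemize}
\end{thm}

In particular, among sets with $\Hn(E) \sim 1$ the optimal exponent in Theorem \ref{main} is $4$, in all dimensions. If steep graphs are allowed, other configurations become extremal. In the plane we can treat this remaining range too.

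\begin{thm}\label{main3}
Let $(d,n) = (2,1)$ and $M > 0$. Let $K$ be the least integer with $K \geq 3$ and $M \leq \cot(\pi/(2K))$, and set
\[ q = 2 + \frac{1}{2^{K - 2} - 1}. \]
The following hold with constants $c,C > 0$ depending only on $M$.
\begin{itemize}
\item[(a)] If $\epsilon \in (0,1]$, and $E \subset B(1)$ is a measurable set of finite length with $\Def(E) \leq c\epsilon^{q}$, then $\mathcal{H}^{1}(E \setminus \Gamma) \leq \epsilon$ for some $M$-Lipschitz graph $\Gamma$.
\item[(b)] For every $\epsilon \in (0,c]$ there is a finite union of segments $E \subset B(1)$ with $\Def(E) \leq C\epsilon^{q}$, such that $\mathcal{H}^{1}(E \setminus \Gamma) \geq \epsilon$ for every $M$-Lipschitz graph $\Gamma$.
\end{itemize}
\end{thm}

Thus $q = 3$ for $M \leq \sqrt{3}$, then $q = 7/3$ for $\sqrt{3} < M \leq 1 + \sqrt{2}$, and so on. The limit $2$ is never attained.

These results belong to the programme of quantifying the projection theorem, see \cite{Da,MO,Or}. In particular, D\k{a}browski \cite{Da} proved that an Ahlfors regular planar set with $\Fav(E) \gtrsim \mathcal{H}^{1}(E)$ contains a big piece of a Lipschitz graph. Without regularity this fails, by the grid example in \cite[Section 6]{CDOV}. We assume no regularity, and use instead that the defect is small.

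Several of our tools have direct ancestors. As in \cite{CDOV}, we view the defect as a count of multiple intersections, and we use two ideas of Besicovitch: the alternative between multiple intersections and heavy tubes, and the two cones argument. The kernel $k$ defined in \eqref{e:kernel} appears for planar curves in the appendix of \cite{CDOV}, and for hypersurfaces in the work of Steinerberger \cite{St1,St2}. Controlling the tilt of the tangent planes before building a Lipschitz approximation is a familiar scheme from Allard's regularity theory \cite{Al}. The main new ingredients are a weighted form of the Besicovitch alternative which loses only a constant factor (Proposition \ref{p:pairs}), and a sharp $L^{1}$ bound for the tilt (Proposition \ref{p:tilt}). The latter replaces the step of \cite{CDOV} in which many graphs are reduced to one.

\subsection{Outline of the paper}
Section \ref{s:prelim} expresses the defect as an integral over matrices. In Section \ref{s:steps} we derive Theorems \ref{main} and \ref{main2}(a) from three propositions, which are proved in Sections \ref{s:pairs}--\ref{s:graph}. Section \ref{s:example} contains the example for Theorem \ref{main2}(b), and Section \ref{s:steep} the proof of Theorem \ref{main3}. Appendix \ref{s:app} estimates the measure of the planes meeting two rectifiable sets. It is needed only in Sections \ref{s:example} and \ref{s:steep}.

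\section{Measure theoretic preliminaries}\label{s:prelim}

\subsection{Notation}
Balls $B(x,r)$ are closed, and $B(r) = B(0,r)$. Lebesgue measure is denoted $|\cdot|$, and $\Hn$ agrees with it on $\R^{n}$. The constants implicit in $\lesssim$ and $\sim$ depend only on $d$, unless we say otherwise. An \emph{$\alpha$-Lipschitz graph over} $V \in G(d,n)$ is a set $\{v + f(v) : v \in V\}$, where $f \colon V \to V^{\perp}$ is $\alpha$-Lipschitz. We use the metric
\[ \rho(T,V) := \|\pi_{T} - \pi_{V}\| = \max_{u \in T,\, |u| = 1} \dist(u,V), \qquad T,V \in G(d,n). \]

By a \emph{rectifiable set} we mean a $\sigma$-compact $n$-rectifiable set $E$ of finite measure, together with a Borel map $x \mapsto T_{x} \in G(d,n)$ on $E$ which gives the approximate tangent plane almost everywhere. A measurable $n$-rectifiable set of finite measure takes this form once a null set is removed, and we make such removals without comment. We write $\mu = \Hn|_{E}$. For distinct $x,y \in E$, let
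\begin{equation}\label{e:kernel} h(x,y) := \dist(y - x,T_{x}), \quad s(x,y) := \frac{h(x,y)}{|x - y|}, \quad k(x,y) := s(x,y)s(y,x). \end{equation}
All three functions are set to zero on the diagonal.

\subsection{Crofton's formula and the defect}
For a matrix $P \in \R^{n \times d}$ and $T \in G(d,n)$, let $J(P,T) := |\det (P|_{T})|$. The area formula \cite[3.2.22]{Fe} states that if $E$ is rectifiable, $f$ is a smooth $\R^{n}$-valued map defined near $E$, and $g \geq 0$ is Borel, then
\begin{equation}\label{e:area} \int_{E} g(x) J(Df(x),T_{x}) \, d\mu(x) = \int_{\R^{n}} \sum_{x \in E \cap f^{-1}\{z\}} g(x) \, dz. \end{equation}
Write $N_{P}(z) := \#(E \cap P^{-1}\{z\})$, and
\[ \Delta(P) := \int_{\R^{n}} (N_{P}(z) - 1)_{+} \, dz = \int_{E} J(P,T_{x}) \, d\mu(x) - |P(E)|. \]
We regard $\pi_{V}$ as a matrix by choosing an orthonormal basis of $V$. The number $c_{d,n} := \int J(\pi_{V},T) \, d\gamma(V) > 0$ does not depend on $T$, and $\Fav(L) = c_{d,n}\Hn(L)$. Therefore
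\begin{equation}\label{e:defect} \Def(E) = \int_{G(d,n)} \Delta(\pi_{V}) \, d\gamma(V) \end{equation}
for rectifiable $E$. In particular, the defect of a rectifiable set is non-negative, and does not increase on passing to a subset.

\begin{lemma}\label{l:reduce}
Let $E \subset B(1)$ be $\Hn$ measurable, with $\Hn(E) < \infty$ and $\Def(E) \leq \delta \leq 1$. Then $\Hn(E) \lesssim 1$, and there is a rectifiable set $E' \subset E$ with $\Def(E') \leq \delta$ and $\Hn(E \setminus E') \lesssim \delta$.
\end{lemma}

\begin{proof}
We have $c_{d,n}\Hn(E) \leq \Fav(E) + \delta \lesssim 1$. Split $E$ into a rectifiable part $E'$ and a purely unrectifiable part $U$. The Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma} gives $\Fav(U) = 0$. Hence $\Def(E) = \Def(E') + c_{d,n}\Hn(U)$, and both terms are non-negative.
\end{proof}

It is convenient to replace the Grassmannian by a cube of matrices. Suppose that $F \geq 0$ is a Borel function on $\R^{n \times d}$ with $F(AP) = |\det A|F(P)$ for all $A \in GL(n)$. Then
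\begin{equation}\label{e:matrices} \int_{[-R,R]^{n \times d}} F(P) \, dP \sim \int_{G(d,n)} F(\pi_{V}) \, d\gamma(V), \qquad 1 \leq R \leq d. \end{equation}
Indeed, if $P$ has rank $n$ and row space $V$, then $F(P) = \det(PP^{t})^{1/2}F(\pi_{V})$. Restrict the measure $\det(PP^{t})^{1/2} \, dP$ to a Hilbert--Schmidt ball centred at $0$. Its image under $P \mapsto V$ is $O(d)$-invariant, hence a multiple of $\gamma$. The cube lies between two such balls, and \eqref{e:matrices} follows. Taking $F = \Delta$, we get
\begin{equation}\label{e:defect2} \int_{\cP} \Delta(P) \, dP \sim \Def(E), \qquad \text{where } \cP := [-d,d]^{n \times d}. \end{equation}

\subsection{Varying one column}\label{ss:column}
Partition $\R^{d} \setminus \{0\}$ into sectors $\Sigma_{1},\ldots,\Sigma_{d}$, where $\xi \in \Sigma_{j}$ if $j$ is the first index for which $|\xi_{j}|$ is maximal. Fix $j$. We write $P_{v}$ for the matrix whose $j^{th}$ column is $v$ and whose other columns form the matrix $\hat{P}$, where
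\[ \hat{P} \in \hat{\cP} := [-1,1]^{n \times (d - 1)} \quad \text{and} \quad v \in Q_{0} := [-d,d)^{n}. \]
Thus $P_{v} \in \cP$. Given $\hat{P}$ and $\xi \in \Sigma_{j}$, there is exactly one $v = v(\xi)$ with $P_{v}\xi = 0$. It depends linearly on $\hat{P}$, and its entries are at most $d - 1$ in absolute value, so it lies in $Q_{0}$. We abbreviate $P^{\xi} := P_{v(\xi)}$, and note that
\begin{equation}\label{e:pencil} P_{v}\xi = \xi_{j}(v - v(\xi)). \end{equation}

Since $P_{v} - P_{0}$ has rank at most one, the function $v \mapsto J(P_{v},T)$ is the absolute value of an affine function. We will use the elementary fact that, with $c_{0} = 1/(24n)$,
\begin{equation}\label{e:affine} |\{v \in Q : |a(v)| < c_{0}\sup\nolimits_{Q}|a|\}| \leq |Q|/8 \end{equation}
for all affine functions $a$ and all cubes $Q \subset \R^{n}$.

\begin{lemma}\label{l:poly}
Let $\xi \in \Sigma_{j}$, $u = \xi/|\xi|$, and $T,T' \in G(d,n)$. Then
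\[ \int_{\hat{\cP}} J(P^{\xi},T) \, d\hat{P} \sim \dist(u,T), \qquad \int_{\hat{\cP}} J(P^{\xi},T)J(P^{\xi},T') \, d\hat{P} \sim \dist(u,T)\dist(u,T'). \]
\end{lemma}

\begin{proof}
The function $\hat{P} \mapsto \det(P^{\xi}|_{T})$ is a polynomial of degree at most $n$. For two such polynomials, $\int_{\hat{\cP}} |fg| \sim \sup_{\hat{\cP}}|f| \sup_{\hat{\cP}}|g|$. This follows by compactness, since a product of non-zero polynomials is non-zero. So it suffices to show that $\sup_{\hat{P}} J(P^{\xi},T) \sim \dist(u,T)$.

For the upper bound, note that $\|P^{\xi}\| \lesssim 1$, so we may assume $\dist(u,T) \leq \tfrac{1}{2}$. Then $w = \pi_{T}u$ satisfies $|w| \geq \tfrac{1}{2}$ and $|P^{\xi}w| = |P^{\xi}(w - u)| \lesssim \dist(u,T)$, which bounds the least singular value of $P^{\xi}|_{T}$.

For the lower bound, assume $u \notin T$, and let the rows of $P$ be an orthonormal basis of the $n$-plane $\pi_{u^{\perp}}(T)$. The entries of $P$ lie in $[-1,1]$ and $P\xi = 0$, so $P$ is one of the matrices $P^{\xi}$. Moreover $J(P,T)$ is the Jacobian of $\pi_{u^{\perp}}$ on $T$, which equals $(1 - |\pi_{T}u|^{2})^{1/2} = \dist(u,T)$.
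\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}(a) in three main steps}\label{s:steps}

\subsection{Step 1. From the defect to pairs of points}
The energy $\iint k(x,y)|x - y|^{-n} \, d\mu \, d\mu$ counts a $(d - n)$-plane with $N$ intersection points $N(N - 1)$ times (compare Appendix \ref{s:app}), while the defect counts it only $N - 1$ times. So the defect cannot control this energy. It does control the following substitute, in which each point $y$ uses a single scale of its own choosing.

\begin{proposition}\label{p:pairs}
For every rectifiable set $E$ there is a Borel function $\Psi \colon E \to [0,\infty)$ with $\int \Psi \, d\mu \lesssim \Def(E)$, such that
\[ \int_{S} k(x,y) \, d\mu(x) \leq r^{n}\Psi(y) \]
for all $y \in E$, all $r > 0$, and all Borel sets $S \subset E \cap B(y,r)$ with $\mu(S) \leq r^{n}$.
\end{proposition}

This is the basis of both remaining steps.

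\subsection{Step 2. The tangent planes are nearly parallel}

\begin{proposition}\label{p:tilt}
Let $E \subset B(1)$ be rectifiable, with $m = \mu(E) > 0$ and $\Def(E) \leq \delta$, where $\delta \in (0,1]$. Then there is $V \in G(d,n)$ such that
\[ \int_{E} \rho(T_{x},V) \, d\mu(x) \lesssim \frac{\sqrt{\delta}}{m^{\kappa}}. \]
\end{proposition}

\subsection{Step 3. Finding the graph}
The next statement corresponds to \cite[Proposition 3.3]{CDOV}. There, in the plane, an error $\epsilon$ required $\delta \lesssim \alpha^{3}\epsilon^{2}$. Here it requires $\delta \lesssim \alpha^{2}\epsilon^{2}$.

\begin{proposition}\label{p:graph}
Let $\lambda \in (0,1)$, $0 < \alpha \leq M$, and $V \in G(d,n)$. Let $E \subset B(1)$ be rectifiable with $\Def(E) \leq \delta$, where $\delta \in (0,1]$. Assume that each plane $T_{x}$, $x \in E$, is a $\lambda\alpha$-Lipschitz graph over $V$. Then there is an $\alpha$-Lipschitz graph $\Gamma$ over $V$ with
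\[ \mu(E \setminus \Gamma) \lesssim_{\lambda,M} \sqrt{\delta}/\alpha. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
Let $E' \subset E$ be given by Lemma \ref{l:reduce}. Since $m \lesssim 1$, both $\delta$ and $\sqrt{\delta}/\alpha$ are $\lesssim \sqrt{\delta}/(\alpha m^{\kappa})$. If $\Hn(E') < m/2$, then $m \lesssim \delta$, and any graph will do. Otherwise, let $V$ be the plane which Proposition \ref{p:tilt} associates to $E'$, and put
\[ E_{\alpha} := \{x \in E' : \rho(T_{x},V) \leq \alpha/4\}. \]
By Chebyshev's inequality, $\Hn(E' \setminus E_{\alpha}) \lesssim \sqrt{\delta}/(\alpha m^{\kappa})$. For $x \in E_{\alpha}$, the plane $T_{x}$ is an $(\alpha/2)$-Lipschitz graph over $V$. Proposition \ref{p:graph}, with $\lambda = \tfrac{1}{2}$ and $M = 1$, gives a graph with $\Hn(E_{\alpha} \setminus \Gamma) \lesssim \sqrt{\delta}/\alpha$. Adding the three errors proves \eqref{e:main}.
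\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $p = 4 + 2\kappa$. We may assume that $m = \Hn(E) > \epsilon$. With $\alpha = \epsilon$ and $\delta = \epsilon^{p}/C$, the right hand side of \eqref{e:main} is $\lesssim C^{-1/2}\epsilon^{2 + \kappa}\epsilon^{-1 - \kappa}$, which is at most $\epsilon$ for large $C$. For optimality, apply Theorem \ref{main2}(b) with $(\epsilon,2\epsilon,4\epsilon)$ in place of $(\alpha,\epsilon,m)$.
\end{proof}

\section{Proof of Proposition \ref{p:pairs}}\label{s:pairs}

Let $\mathcal{B}$ be the set of pairs $(P,y) \in \cP \times E$ satisfying at least one of the following conditions:
\begin{itemize}
\item[(A1)] $Px = Py$ for some $x \in E \setminus \{y\}$;
\item[(A2)] $\int_{U} N_{P} > 2|U|$ for some open ball $U \subset \R^{n}$ centred at $Py$.
\end{itemize}
Condition (A1) defines a $\sigma$-compact set. Condition (A2) defines a relatively open set, by Fatou's lemma and the identity $\int_{U} N_{P} = \int \mathbf{1}_{U}(Px)J(P,T_{x}) \, d\mu(x)$. So $\mathcal{B}$ is Borel. We will take $\Psi$ to be a constant multiple of
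\[ \Psi_{0}(y) := \int_{\cP} \mathbf{1}_{\mathcal{B}}(P,y)J(P,T_{y}) \, dP. \]

\begin{lemma}[Bad pairs are rare]\label{l:rare}
We have $\int \Psi_{0} \, d\mu \lesssim \Def(E)$.
\end{lemma}

\begin{proof}
Fix $P$. If $(P,y) \in \mathcal{B}$, then $Py$ lies in
\[ Z := \{N_{P} \geq 2\} \cup \{\mathbf{M}[(N_{P} - 1)_{+}] > 1\}, \]
where $\mathbf{M}$ is the Hardy--Littlewood maximal operator. The weak $(1,1)$ inequality gives $|Z| \lesssim \Delta(P)$. By \eqref{e:area},
\[ \int_{E} \mathbf{1}_{\mathcal{B}}(P,y)J(P,T_{y}) \, d\mu(y) \leq \int_{Z} N_{P} \leq |Z| + \Delta(P) \lesssim \Delta(P). \]
Now integrate over $\cP$ and use \eqref{e:defect2}.
\end{proof}

\begin{lemma}[A weighted Besicovitch alternative]\label{l:alt}
Let $y,r,S$ be as in Proposition \ref{p:pairs}, and assume that $S \subset y + \Sigma_{j}$. Then, for every $\hat{P} \in \hat{\cP}$,
\[ r^{-n}\int_{S} J(P^{x - y},T_{x})J(P^{x - y},T_{y}) \, d\mu(x) \lesssim \int_{Q_{0}} \mathbf{1}_{\mathcal{B}}(P_{v},y)J(P_{v},T_{y}) \, dv. \]
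\end{lemma}

\begin{proof}
Define $\phi \colon S \to Q_{0}$ by $\phi(x) = v(x - y)$, so that $P^{x - y} = P_{\phi(x)}$. Consider the measures
\[ d\omega(x) := J(P_{\phi(x)},T_{x}) \, d\mu|_{S}(x) \quad \text{and} \quad \sigma := r^{-n}\phi_{\sharp}\omega. \]
Put $H := \{v \in Q_{0} : (P_{v},y) \in \mathcal{B}\}$ and $b(v) := J(P_{v},T_{y})$. The claim is that
\begin{equation}\label{e:altgoal} \int_{Q_{0}} b \, d\sigma \lesssim \int_{H} b \, dv. \end{equation}
By (A1) we have $\phi(S) \subset H$, so $\sigma$ is carried by $H$. Also, $\sigma(Q_{0}) \lesssim r^{-n}\mu(S) \leq 1$.

Let $\Lambda = \Lambda(d)$ be a large constant, with $\sigma(Q_{0}) \leq \Lambda|Q_{0}|$ in particular. Let $\mathcal{Q}$ be the family of maximal dyadic subcubes $Q \subset Q_{0}$ with $\sigma(Q) > \Lambda|Q|$, and let $O$ be their union. By maximality,
\begin{equation}\label{e:stop} \Lambda|Q| < \sigma(Q) \leq 2^{n}\Lambda|Q|, \qquad Q \in \mathcal{Q}. \end{equation}
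Every dyadic cube $Q$ meeting $Q_{0} \setminus O$ has $\sigma(Q) \leq \Lambda|Q|$. Covering by such cubes, we see that $\sigma(A) \leq \Lambda|A|$ for all Borel sets $A \subset Q_{0} \setminus O$. Hence
\begin{equation}\label{e:good} \int_{Q_{0} \setminus O} b \, d\sigma = \int_{H \setminus O} b \, d\sigma \leq \Lambda \int_{H} b \, dv. \end{equation}

Next fix $Q \in \mathcal{Q}$, and let $S_{Q} := \phi^{-1}(Q)$. We will show that most of $Q$ lies in $H$, thanks to (A2). Call $(v,x) \in Q \times S_{Q}$ \emph{degenerate} if $J(P_{v},T_{x}) < c_{0}J(P_{\phi(x)},T_{x})$. By \eqref{e:affine}, for each $x$ this happens for a set of $v$ of measure at most $|Q|/8$. By Fubini's theorem and Chebyshev's inequality, there is $Q' \subset Q$ with $|Q'| \geq \tfrac{3}{4}|Q|$ such that
\[ \omega(\{x \in S_{Q} : (v,x) \text{ is degenerate}\}) \leq \tfrac{1}{2}\omega(S_{Q}), \qquad v \in Q'. \]
Let $v \in Q'$. By \eqref{e:pencil}, the set $P_{v}(S_{Q})$ lies in the open ball $U$ with centre $P_{v}y$ and radius $2r\diam Q$. Therefore
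\[ \int_{U} N_{P_{v}} \geq \int_{S_{Q}} J(P_{v},T_{x}) \, d\mu(x) \geq \frac{c_{0}}{2}\omega(S_{Q}) = \frac{c_{0}}{2}r^{n}\sigma(Q) \geq \frac{c_{0}\Lambda}{2}r^{n}|Q|. \]
Since $|U| \sim r^{n}|Q|$, the right hand side exceeds $2|U|$ if $\Lambda$ is large enough. Thus $Q' \subset H$.

Using \eqref{e:affine} once more, we have $b \geq c_{0}\sup_{Q}b$ on a subset of $Q'$ of measure at least $|Q|/2$. With \eqref{e:stop}, this gives
\[ \int_{Q} b \, d\sigma \leq 2^{n}\Lambda|Q|\sup_{Q} b \lesssim \int_{H \cap Q} b \, dv. \]
Summing over $Q \in \mathcal{Q}$ and adding \eqref{e:good} proves \eqref{e:altgoal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pairs}]
Apply Lemma \ref{l:alt} to $S \cap (y + \Sigma_{j})$, integrate over $\hat{P} \in \hat{\cP}$, and sum over $j$. By Lemma \ref{l:poly}, the result is $r^{-n}\int_{S} k(x,y) \, d\mu(x) \lesssim \Psi_{0}(y)$. Lemma \ref{l:rare} completes the proof.
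\end{proof}

\section{Proof of Proposition \ref{p:tilt}}\label{s:tilt}

The integral of $k$ is small, so points of $E$ tend to lie close to each other's tangent planes. The following lemma says that the part of $E$ close to a plane is, on average, nearly parallel to it. It plays the role of a Caccioppoli inequality.

\begin{lemma}[Tilt in a slab]\label{l:slab}
Let $E \subset B(1)$ be rectifiable with $\Def(E) \leq \delta$, where $\delta \in (0,1]$. Let $x_{0} \in \R^{d}$, $V \in G(d,n)$, $t \geq 0$, and $A := \{x \in E : \dist(x - x_{0},V) \leq t\}$. Then, for some $C_{1} = C_{1}(d)$,
\[ \int_{A} \rho(T_{x},V) \, d\mu(x) \leq C_{1}(t + \sqrt{\delta}). \]
\end{lemma}

\begin{proof}
Since $A$ grows with $t$ and $\mu(E) \lesssim 1$, we may assume that $\sqrt{\delta} \leq t \leq 1$. After a rigid motion, $V = \spa(e_{1},\ldots,e_{n})$, and all $x \in A$ satisfy $|\pi_{V}x| \leq 1$ and $|\pi_{V^{\perp}}x| \leq t$.

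Fix $j \leq n$ and $\hat{P} \in \hat{\cP}$. Choose a unit vector $\nu \in \R^{n}$ orthogonal to the $n - 1$ columns of $P_{v}$ with indices in $\{1,\ldots,n\} \setminus \{j\}$. Let
\[ D := \{v \in \R^{n} : |v| \leq 1, \ |\nu \cdot v| \leq t\} \subset Q_{0}, \]
so that $|D| \sim t$. For $v \in D$ and $x \in A$ we have $|P_{v}x| \lesssim 1$ and $|\nu \cdot P_{v}x| \lesssim t$. Hence $|P_{v}(A)| \lesssim t$, and by \eqref{e:area}
\[ \int_{A} J(P_{v},T_{x}) \, d\mu(x) \leq |P_{v}(A)| + \Delta(P_{v}) \lesssim t + \Delta(P_{v}), \qquad v \in D. \]
The function $v \mapsto J(P_{v},T_{x})$ is convex and $D = -D$, so its average over $D$ is at least $J(P_{0},T_{x})$. Also $P_{0} = P^{e_{j}}$. Integrating over $D$, we obtain
\[ t\int_{A} J(P^{e_{j}},T_{x}) \, d\mu(x) \lesssim t^{2} + \int_{Q_{0}} \Delta(P_{v}) \, dv. \]
Now integrate over $\hat{\cP}$. By Lemma \ref{l:poly} and \eqref{e:defect2},
\[ t\int_{A} \dist(e_{j},T_{x}) \, d\mu(x) \lesssim t^{2} + \delta \leq 2t^{2}. \]
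The lemma follows, because $\rho(T_{x},V) \leq \sum_{j \leq n} \dist(e_{j},T_{x})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tilt}]
Write
\[ \rho(x,y) := \rho(T_{x},T_{y}), \qquad w(x) := \int \rho(x,y) \, d\mu(y), \qquad W := \int w \, d\mu. \]
It suffices to prove that $W \lesssim m^{1 - \kappa}\sqrt{\delta}$, for then we may take $V = T_{x}$ for any point with $w(x) \leq W/m$. Recall that $m \lesssim 1$. Proposition \ref{p:pairs}, with $S = E$ and $r = \max\{2,m^{1/n}\}$, gives
\begin{equation}\label{e:energy} \iint k \, d\mu \, d\mu \lesssim \delta, \end{equation}
and Lemma \ref{l:slab} gives
\begin{equation}\label{e:slab} \int_{\{y \, : \, h(x,y) \leq t\}} \rho(x,y) \, d\mu(y) \leq C_{1}(t + \sqrt{\delta}), \qquad x \in E, \ t \geq 0. \end{equation}

\textit{Case $n = 1$.} Let $t := \sqrt{\delta/m}$. If $s(x,y) \leq t$, then $h(x,y) \leq 2t$. So, by \eqref{e:slab}, the pairs with $\min\{s(x,y),s(y,x)\} \leq t$ contribute $\lesssim m(t + \sqrt{\delta})$ to $W$. Since $n = 1$, we have $s(x,y) = \rho(T_{x},\spa(x - y))$. Thus the remaining pairs satisfy
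\begin{equation}\label{e:triangle} \rho(x,y) \leq s(x,y) + s(y,x) \leq 2k(x,y)/t. \end{equation}
By \eqref{e:energy}, $W \lesssim mt + m\sqrt{\delta} + \delta/t \lesssim \sqrt{m\delta}$, as required.

\textit{Case $n \geq 2$.} Here we let $t$ depend on the point. We may assume $W > 0$. The triangle inequality gives
\begin{equation}\label{e:triangle2} m\rho(x,y) \leq w(x) + w(y). \end{equation}
It also shows that $W \leq 2mw(x)$ for every $x$, so $w$ never vanishes. Let
\[ \mathcal{G} := \Big\{(x,y) \in E \times E : h(x,y) > \frac{w(x)}{4C_{1}} \text{ and } h(y,x) > \frac{w(y)}{4C_{1}}\Big\}. \]
By \eqref{e:slab} with $t = w(x)/(4C_{1})$, and symmetry, the pairs outside $\mathcal{G}$ contribute at most $W/2 + 2C_{1}m\sqrt{\delta}$ to $W$. Consequently
\begin{equation}\label{e:W} W \lesssim \sqrt{\delta} + \iint_{\mathcal{G}} \rho \, d\mu \, d\mu. \end{equation}
On $\mathcal{G}$ we have $w(x)w(y) \lesssim h(x,y)h(y,x) \leq 4k(x,y)$. On the other hand, \eqref{e:triangle2} implies
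\[ \iint \frac{\rho(x,y)^{2}}{w(x)w(y)} \, d\mu \, d\mu \leq \frac{1}{m}\iint \rho(x,y)\Big(\frac{1}{w(x)} + \frac{1}{w(y)}\Big) \, d\mu \, d\mu = 2. \]
By the Cauchy--Schwarz inequality and \eqref{e:energy},
\[ \Big(\iint_{\mathcal{G}} \rho \, d\mu \, d\mu\Big)^{2} \leq 2\iint_{\mathcal{G}} w(x)w(y) \, d\mu \, d\mu \lesssim \delta. \]
Together with \eqref{e:W}, this shows that $W \lesssim \sqrt{\delta}$.
\end{proof}

\section{Proof of Proposition \ref{p:graph}}\label{s:graph}

We combine Proposition \ref{p:pairs} with the two cones argument, for which see \cite[Lemma 15.14]{Ma} and \cite[Section 4]{CDOV}. Constants in this section may depend on $\lambda$ and $M$. Write $x' = \pi_{V}x$ and $x'' = \pi_{V^{\perp}}x$.

Let $\varepsilon := \sqrt{\delta}/\alpha$. Since $\mu(E) \lesssim 1$, we may assume that $\varepsilon$ is smaller than a suitable constant. The set
\[ F := \{x \in E : \Psi(x) \leq \varepsilon\alpha^{2}\} \]
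satisfies $\mu(E \setminus F) \lesssim \delta/(\varepsilon\alpha^{2}) = \varepsilon$. Say that $x$ and $y$ \emph{conflict} if $|x'' - y''| > \alpha|x' - y'|$. Let $F_{0}$ be the relatively open set of points of $F$ which conflict with some point of $F$. By Kirszbraun's extension theorem, $F \setminus F_{0}$ lies on an $\alpha$-Lipschitz graph over $V$. So it remains to prove that $\mu(F_{0}) \lesssim \varepsilon$.

\begin{lemma}[Conflicts lie in light tubes]\label{l:tube}
For each $y \in F_{0}$ there is $R = R(y) \in (0,2]$ such that the set $U := \{x \in F : |x' - y'| \leq R\}$ satisfies $\mu(U) \lesssim \varepsilon R^{n}$.
\end{lemma}

\begin{proof}
Let $a := \sup\{|x'' - y''| : x \in F \text{ conflicts with } y\} > 0$. Choose $z \in F$ conflicting with $y$, with $|z'' - y''| \geq a/2$. Set
\[ \tau := \frac{1 - \lambda}{8}, \qquad R := \min\Big\{\frac{\tau a}{\alpha},2\Big\}, \qquad r := \min\Big\{\frac{2(1 + M)a}{\alpha},2\Big\} \sim R. \]
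Every $x \in U \cup \{z\}$ satisfies $|x' - y'| \leq a/\alpha$. It also satisfies $|x'' - y''| \leq a$, whether or not it conflicts with $y$. Hence $\diam(U \cup \{z\}) \leq r$.

The function $g(\xi) := |\xi''| - \lambda\alpha|\xi'|$ is even and $(1 + M)$-Lipschitz, and $g \leq 0$ on every plane $T_{x}$. Therefore
\begin{equation}\label{e:g} \dist(\xi,T_{x}) \geq g(\xi)/(1 + M), \qquad \xi \in \R^{d}, \ x \in E. \end{equation}
Since $y$ and $z$ conflict, $g(y - z) \geq (1 - \lambda)|y'' - z''| \geq 4\tau a$. Let $x \in U$, so that $\alpha|x' - y'| \leq \tau a$. If $|x'' - y''| \geq 2\tau a$, then $g(x - y) \geq \tau a$. If not, then
\[ g(x - z) \geq g(y - z) - |x'' - y''| - \alpha|x' - y'| \geq \tau a. \]
Thus $U = U_{y} \cup U_{z}$, where $U_{o} := \{x \in U : g(x - o) \geq \tau a\}$.

Fix $o \in \{y,z\} \subset F$. Then $U_{o} \subset B(o,r)$, and \eqref{e:g} shows that $k(x,o) \gtrsim (a/r)^{2} \gtrsim \alpha^{2}$ for $x \in U_{o}$. By Proposition \ref{p:pairs}, every Borel set $S \subset U_{o}$ with $\mu(S) \leq r^{n}$ satisfies
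\[ \mu(S) \lesssim \alpha^{-2}r^{n}\Psi(o) \leq \varepsilon r^{n}. \]
Since $\varepsilon$ is small, no such set has measure exactly $r^{n}$. As $\mu$ has no atoms, it follows that $\mu(U_{o}) < r^{n}$. So we may take $S = U_{o}$, and the lemma follows.
\end{proof}

By the $5r$-covering theorem in $V$, there are countably many points $y_{i} \in F_{0}$ such that the balls $V \cap B(y_{i}',R(y_{i})/5)$ are disjoint, and the balls $B(y_{i}',R(y_{i}))$ cover $\pi_{V}(F_{0})$. The disjoint balls lie in $V \cap B(2)$. Hence
\[ \mu(F_{0}) \lesssim \varepsilon\sum_{i} R(y_{i})^{n} \lesssim \varepsilon, \]
which proves Proposition \ref{p:graph}. \qed

\section{The two plates example}\label{s:example}

In this section we prove Theorem \ref{main2}(b). If $E$ is a disjoint union of compact subsets $A_{1},\ldots,A_{l}$ of $n$-planes, then almost every $\pi_{V}$ is injective on each $A_{i}$. So \eqref{e:defect} and Lemma \ref{l:app} give
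\begin{equation}\label{e:upper} \Def(E) \lesssim \sum_{i < j} \iint_{A_{i} \times A_{j}} \frac{k(x,y)}{|x - y|^{n}} \, d\mu(x) \, d\mu(y). \end{equation}

Let $c_{1} := 1/(10n)$, and assume that $m \leq c_{1}^{n}$. Let $Z := [0,c_{1}]e_{2} + \dots + [0,c_{1}]e_{n}$, with $Z = \{0\}$ if $n = 1$. Put
\[ \theta := \min\{3\arctan\alpha,\pi/2\}, \qquad u := (\cos\theta)e_{1} + (\sin\theta)e_{n + 1}, \]
and $a := \epsilon c_{1}^{1 - n}$, $b := (m - \epsilon)c_{1}^{1 - n}$. Define $E := A \cup B$, where
\[ A := \tfrac{1}{2}e_{n} + [0,a]u + Z \quad \text{and} \quad B := [0,b]e_{1} + Z. \]
Then $E \subset B(1)$, $\dist(A,B) \geq 3/10$, $\Hn(A) = \epsilon$, and $\Hn(B) = m - \epsilon \geq \epsilon$. Denote the tangent planes of $A$ and $B$ by $T_{A}$ and $T_{B}$.

Let $x \in A$ and $y \in B$. Then $h(y,x) = |x_{n + 1}| \leq a\theta$. If $n = 1$, we have $h(x,y) \leq \theta$. If $n \geq 2$, then $e_{n} \in T_{A}$, and we have the better bound $h(x,y) \leq b\theta$. This is the source of the difference between the two exponents. Since $\theta \leq 3\alpha$, \eqref{e:upper} yields
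\[ \Def(E) \lesssim \alpha^{2}\epsilon^{2}m \quad (n = 1), \qquad \Def(E) \lesssim \alpha^{2}\epsilon^{2}m^{2} \quad (n \geq 2). \]

Suppose that an $\alpha$-Lipschitz graph $\Gamma$ over some plane $V$ meets both $A$ and $B$ in positive measure. By Steinhaus's theorem, the difference set of $\Gamma \cap A$ contains a neighbourhood of $0$ in $T_{A}$. So every vector of $T_{A}$ makes an angle at most $\arctan\alpha$ with $V$. The same holds for $T_{B}$. By the symmetry of $\rho$, every vector of $V$ then makes an angle at most $\arctan\alpha$ with $T_{B}$. Hence $\theta = \angle(u,T_{B}) \leq 2\arctan\alpha$, which is false for $\alpha < 1$. So $\Gamma$ misses almost all of $A$ or almost all of $B$, and $\Hn(E \setminus \Gamma) \geq \epsilon$. \qed

\section{Proof of Theorem \ref{main3}}\label{s:steep}

In this section $(d,n) = (2,1)$, and constants may depend on $M$. Directions are points of the circle $\R/\pi\mathbb{Z}$. We write $\mathbf{b} := 2^{K - 2} - 1$, so that $q = 2 + 1/\mathbf{b}$.

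\subsection{The upper bound}
If $E$ is not nearly contained in an $M$-Lipschitz graph, it will have $K$ pieces with separated directions. Of any two pieces, one must point at the other. The next lemma shows that this forces the pieces to cluster at rapidly decreasing scales.

\begin{lemma}\label{l:cluster}
Let $x_{1},\ldots,x_{K} \in B(1)$, and let $\ell_{i} \ni x_{i}$ be lines with pairwise angles at least $\eta > 0$. Suppose that $t,\beta > 0$ and
\[ t \leq \min\{\dist(x_{j},\ell_{i}),\dist(x_{i},\ell_{j})\} \leq \beta|x_{i} - x_{j}|^{2}, \qquad i \neq j. \]
Then $t \lesssim_{K,\eta} \beta^{\mathbf{b}}$.
\end{lemma}

\begin{proof}
We claim that any $l \geq 4$ of the points, with diameter $R$, include $l - 1$ points with diameter $\lesssim_{\eta} \beta R^{2}$. Consider only these $l$ points. For $i \neq j$, write $i \to j$ if $\dist(x_{j},\ell_{i}) \leq \beta R^{2}$, so that always $i \to j$ or $j \to i$. Let ``near'' mean ``at distance $\lesssim_{\eta} \beta R^{2}$''. By transversality, two points which are near the same two lines are near each other.

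There are at least $l(l - 1)/2 > l$ arrows. So we find distinct indices with $i_{0} \to j$, $i_{0} \to j'$ and $j \to j'$. The points $x_{j},x_{j'}$ are near both $\ell_{i_{0}}$ and $\ell_{j}$, hence near each other. It follows that every line $\ell_{i}$ passes near $x_{j}$. This is clear if $i \in \{j,j'\}$, or $i \to j$, or $i \to j'$. Otherwise $j \to i$ and $j' \to i$, so $x_{i}$ and $x_{j}$ are near both $\ell_{j}$ and $\ell_{j'}$, and $x_{i}$ itself is near $x_{j}$. Finally, whenever $i \to i'$, the points $x_{i'}$ and $x_{j}$ are near both $\ell_{i}$ and $\ell_{i'}$, hence near each other. So, of any two points, at least one is near $x_{j}$. This proves the claim.

Applying the claim $K - 3$ times, we find three points with diameter $R \lesssim_{K,\eta} \beta^{2^{K - 3} - 1}$. Then $t \leq \beta R^{2} \lesssim_{K,\eta} \beta^{\mathbf{b}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(a)]
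If $K = 3$, then $q = 3$. We may assume $\mathcal{H}^{1}(E) > \epsilon$, and the claim follows from \eqref{e:main} with $\alpha = \min\{M,1\}$.

Let $K \geq 4$, and $\delta := c\epsilon^{q} \leq c\epsilon^{2}$, where $c > 0$ is small. By Lemma \ref{l:reduce}, it suffices to cover a rectifiable set $E$ with $\Def(E) \leq \delta$ up to length $\epsilon/2$. Since $K$ is minimal, we can fix $\eta \in (0,\pi/(8K))$, depending only on $M$, such that $\pi/\eta$ is an integer and
\[ M_{0} := \cot\Big(\frac{\pi}{2(K - 1)} - 4\eta\Big) < M. \]
Partition the circle of directions into arcs $I$ of length $\eta$, and let $E_{I} := \{x \in E : T_{x} \in I\}$. Call $I$ \emph{heavy} if $\mu(E_{I}) \geq \epsilon\eta/(4\pi)$. The other arcs account for length at most $\epsilon/4$. Select a maximal family of heavy arcs whose centres are at least $3\eta$ apart. Every heavy arc lies within $4\eta$ of a selected centre.

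\textit{Case 1: at most $K - 1$ arcs are selected.} Some direction is at distance at least $\pi/(2(K - 1))$ from all the selected centres. Let $V$ be the line perpendicular to it. Then all the directions in heavy arcs have slope at most $M_{0}$ over $V$. By Proposition \ref{p:graph}, with $\alpha = M$ and $\lambda = M_{0}/M$, an $M$-Lipschitz graph covers the union of the corresponding sets $E_{I}$ up to length $\lesssim \sqrt{\delta}$. This is at most $\epsilon/4$ for small $c$, and we are done.

\textit{Case 2: at least $K$ arcs $I_{1},\ldots,I_{K}$ are selected.} We show that this cannot happen. Apply Proposition \ref{p:graph} to $E_{I_{i}}$ over the central direction of $I_{i}$, with $\alpha = \tan\eta$ and $\lambda = \tfrac{1}{2}$. For small $c$, we get a set $A_{i} \subset E_{I_{i}}$ with $\mu(A_{i}) \gtrsim \epsilon$, all of whose chords have directions within $\eta$ of the centre of $I_{i}$. If $i \neq j$, no line $\ell$ contains two points of $A_{i}$ and also two points of $A_{j}$. Hence
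\[ \#(A_{i} \cap \ell) \cdot \#(A_{j} \cap \ell) \leq (\#(E \cap \ell) - 1)_{+}. \]
By Lemma \ref{l:app} and \eqref{e:defect},
\[ \iint_{A_{i} \times A_{j}} \frac{k(x,y)}{|x - y|} \, d\mu(x) \, d\mu(y) \lesssim \delta. \]

Choose independent random points $x_{i} \in A_{i}$, distributed according to normalised length. With probability at least $2/3$, we have $k(x_{i},x_{j}) \lesssim \delta\epsilon^{-2}|x_{i} - x_{j}|$ for all $i \neq j$. The tangents at $x_{i}$ and $x_{j}$ make an angle at least $2\eta$, so $s(x_{i},x_{j}) + s(x_{j},x_{i}) \gtrsim 1$ by the first inequality in \eqref{e:triangle}. On this event, therefore,
\[ \min\{h(x_{i},x_{j}),h(x_{j},x_{i})\} \lesssim \delta\epsilon^{-2}|x_{i} - x_{j}|^{2}, \qquad i \neq j. \]
On the other hand, Lemma \ref{l:slab} shows that $h(x_{i},x_{j}) \leq t\epsilon$ has probability $\lesssim t + \sqrt{c}$. Fix $t > 0$ small in terms of $M$. If $c$ is small, then with probability at least $2/3$ we have $h(x_{i},x_{j}) > t\epsilon$ for all $i \neq j$. Take an outcome in both events. Lemma \ref{l:cluster}, with $\ell_{i} = x_{i} + T_{x_{i}}$, gives
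\[ \epsilon \lesssim (\delta\epsilon^{-2})^{\mathbf{b}} = c^{\mathbf{b}}\epsilon. \]
The implicit constant does not depend on $c$, so this is a contradiction for small $c$.
\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Let $\epsilon$ be small, $\beta := \epsilon^{1/\mathbf{b}}$, and $R_{i} := \beta^{2^{K - i} - 1}$ for $2 \leq i \leq K$. Then
\[ R_{K} = 1, \qquad R_{i - 1} = \beta R_{i}^{2}, \qquad R_{2} = \epsilon. \]
For $1 \leq i \leq K$, let $u_{i}$ be the unit vector with angle $i\pi/K$. Take a triangle of diameter $R_{3}/2$ with a vertex at the origin and sides parallel to $u_{1},u_{2},u_{3}$. Label its vertices so that $x_{2} - x_{1}$, $x_{3} - x_{2}$ and $x_{1} - x_{3}$ are parallel to $u_{1}$, $u_{2}$ and $u_{3}$, respectively. For $i \geq 4$, put $x_{i} := R_{i}u_{i}/2$. Let $A_{i} := x_{i} + [-\epsilon,\epsilon]u_{i}$.

If $x \in A_{i}$ and $y \in A_{j}$ with $(i,j) \in \{(1,2),(2,3),(3,1)\}$, then $|x - y| \sim R_{3}$ and $h(x,y) \leq \epsilon = \beta R_{3}^{2}$. If instead $i \geq 4$ and $j < i$, then $|x - y| \sim R_{i}$ and $h(x,y) \leq |y| \leq R_{i - 1} = \beta R_{i}^{2}$. In all cases,
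\[ \frac{k(x,y)}{|x - y|} \leq \frac{h(x,y)}{|x - y|^{2}} \lesssim \beta. \]
By \eqref{e:upper}, the union of the segments $A_{i}$ has defect $\lesssim \beta\epsilon^{2} = \epsilon^{q}$.

Now rotate one half of each $A_{i}$ around $x_{i}$ by an angle $\zeta \in (0,\pi/K)$, and call the resulting set $E$. The Favard length of a finite union of segments depends continuously on their endpoints. So $E \subset B(1)$ and $\Def(E) \lesssim \epsilon^{q}$ if $\zeta$ is small enough. The set $E$ consists of $2K$ segments of length $\epsilon$, whose directions $i\pi/K$ and $i\pi/K + \zeta$ meet every open arc of length $\pi/K$. The chords of an $M$-Lipschitz graph avoid an open arc of directions of length $2\operatorname{arccot} M \geq \pi/K$. Hence the graph meets one of the $2K$ segments in at most one point.
\end{proof}

\appendix

\section{Planes meeting two rectifiable sets}\label{s:app}

Exact versions of the following estimate are known for planar curves \cite[Appendix]{CDOV} and for hypersurfaces \cite{St1,St2}. We include a proof valid in every codimension.

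\begin{lemma}\label{l:app}
Let $A,B \subset \R^{d}$ be disjoint rectifiable sets, let $\mu = \Hn|_{A \cup B}$, and
\[ F(P) := \int_{\R^{n}} \#(A \cap P^{-1}\{z\}) \cdot \#(B \cap P^{-1}\{z\}) \, dz. \]
Then
\[ \int_{G(d,n)} F(\pi_{V}) \, d\gamma(V) \sim \iint_{A \times B} \frac{k(x,y)}{|x - y|^{n}} \, d\mu(x) \, d\mu(y). \]
\end{lemma}

\begin{proof}
Let $A_{j}(y) := A \cap (y + \Sigma_{j})$. By \eqref{e:area} we have $F = F_{1} + \dots + F_{d}$, where
\[ F_{j}(P) := \int_{B} J(P,T_{y}) \, \#\{x \in A_{j}(y) : Px = Py\} \, d\mu(y). \]
Fix $j$, $y \in B$ and $\hat{P} \in \hat{\cP}$. The map $\phi(x) := v(x - y)$ extends smoothly to $\{x : x_{j} \neq y_{j}\}$. Differentiating the identity $P_{\phi(x)}(x - y) = 0$ gives $D\phi(x) = -(x_{j} - y_{j})^{-1}P^{x - y}$. So \eqref{e:area}, applied to $\phi$, shows that
\[ \int_{Q_{0}} J(P_{v},T_{y}) \, \#\{x \in A_{j}(y) : P_{v}x = P_{v}y\} \, dv = \int_{A_{j}(y)} \frac{J(P^{x - y},T_{x})J(P^{x - y},T_{y})}{|x_{j} - y_{j}|^{n}} \, d\mu(x). \]
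Here $|x_{j} - y_{j}| \sim |x - y|$. Integrating in $\hat{P}$ and $y$, and using Lemma \ref{l:poly}, we get
\[ \sum_{j = 1}^{d} \int_{\hat{\cP}}\int_{Q_{0}} F_{j}(P_{v}) \, dv \, d\hat{P} \sim \iint_{A \times B} \frac{k(x,y)}{|x - y|^{n}} \, d\mu(x) \, d\mu(y). \]
The left hand side lies between the integrals of $F$ over $[-1,1]^{n \times d}$ and over $\cP$. An application of \eqref{e:matrices} finishes the proof.
\end{proof}

\end{document}
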